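\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tL}{\widetilde L}
\newcommand{\hN}{\widehat N}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Ass}{Assumption}

\title{Large noise homogenization near a manifold of fixed points:\\ variable order limits, ageing and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions with generator $\gamma L_1+L_0$ as $\gamma\to\infty$, when the coefficients of $L_1$ vanish on an attracting submanifold $M$ and $L_1$ is elliptic elsewhere. Nothing is assumed about the existence of an effective generator. The limit is governed by the positive zero $\alpha(p)$ of the moment Lyapunov function at $p\in M$. On an explicit clock, the diffusion converges to a Feller process on $M$ generated by a Dirichlet-to-Neumann operator of variable order $\min(\alpha,2)$. On the original clock, it homogenizes if $\max\alpha>2$ and collapses onto the maximizers of $\alpha$ otherwise. At intermediate times it ages through a continuum of metastable laws, which we identify. We also prove that the effective process is the boundary process of a limiting reflected diffusion.
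\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Large noise homogenization.}
Consider a Markov process with generator $\gamma L_1+L_0$ on a space $E$. Suppose that the \emph{dominant} process, generated by $L_1$ and started at $z$, converges to a random point of a subset $M$, with law $\Pa(z,\cdot)$. Faure and Rousset~\cite{FR} proved that for large $\gamma$ the process approaches the Markov process on $M$ with generator $L_0\Pa$. Two of their hypotheses concern the answer rather than the data: $L_0\Pa\ph$ must be bounded and continuous at $M$, and the resulting martingale problem must be well posed. They verify both in three examples where $\Pa$ is explicit. Here we ask what happens when only the coefficients are given.

\paragraph{A class of diffusions.}
We take a dominant diffusion whose smooth coefficients vanish on a compact submanifold $M$, with noise that is nondegenerate and of the size of the distance $\rho$ to $M$. Its linearization at $p\in M$ is a linear stochastic equation in the normal directions. If that equation is almost surely stable, its moments decay below a critical order $\alpha(p)$ and grow above it. We call $\alpha$ the \emph{index}. It can be any smooth positive function.

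The function $\Pa\ph$ contains a term of size $\rho^\alpha$. For a perturbation of order $q$, one therefore cannot expect $L_0\Pa\ph$ to be bounded where $\alpha<q$. Points with different indices then move on different time scales.

\paragraph{Previous work.}
Finite effective spaces were treated in~\cite{BBCCNP,Faure}, motivated by quantum measurement. When $L_1$ is a vector field, Katzenberger's theorem~\cite{Katz} gives a diffusion on $M$. The role of the index near an isolated fixed point goes back to Kesten~\cite{Kesten} and Baxendale~\cite{Bax}.

The closest results are those of Freidlin and Koralov~\cite{FK1,FK2}; see also~\cite{KL}. They perturb diffusions with invariant submanifolds, assuming that the motion on each submanifold is ergodic. Each submanifold then has one index, and there are finitely many time scales. A manifold of fixed points is the opposite case. Jump limits with a constant index are known for affine recursions~\cite{GL}, kinetic equations~\cite{LP} and heavy-tailed environments~\cite{Zhang}.

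\paragraph{New results.}
Let $M$ have codimension at least two, let $L_0$ be elliptic, and put $\beta=\min(\alpha,2)$. For an arbitrary index we prove the following.
\begin{enumerate}
\item On an explicit clock, the diffusion converges to a Feller process $Z$ on $M$. Its generator is stable-like of order $\alpha$ on $\{\alpha<2\}$ and is a diffusion operator on $\{\alpha\ge2\}$ (Theorem~\ref{th:main}).
\item If $\max\alpha>2$, the original process converges to a time change of $Z$. Otherwise it concentrates, at each positive time, on the maximizers of $\alpha$ (Theorem~\ref{th:real}).
\item At time $\gamma^{\theta/2-1}$, for almost every $\theta\in(0,\max\beta)$, it is found at the point where $Z$ first enters $\{\beta>\theta\}$. Its invariant laws obey a large deviation principle with rate $\max\beta-\beta$ (Theorem~\ref{th:real}).
\end{enumerate}
The same results hold, with time $\gamma^{\theta-1}$, when $M=\partial E$, $L_0$ is an inward drift and $\alpha<1$. We do not treat an inward drift when $\alpha\ge1$ somewhere.

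The proof uses perturbed test functions~\cite{PSV,FR} and occupation measures~\cite{Kurtz}. The barriers are homogeneous eigenfunctions, as in~\cite{Bax,FK2}. The main step is an expansion of $\Pa\ph$ at $M$ that is uniform across the resonant value $\alpha=2$ and under zooming in. Such expansions belong to the theory of edge operators~\cite{Mazzeo,KM}; we obtain ours by Krylov's oscillation argument~\cite{Krylov}. Well-posedness follows by freezing the order, an idea used by Bass~\cite{Bass} for explicit jump kernels.

\paragraph{A simple example.}
In the unit ball, let
\begin{equation}\label{eq:ball}
dX_t=\sqrt\gamma\,(1-|X_t|^2)\,dW_t-\gamma\,\eta(X_t)(1-|X_t|^2)X_t\,dt+b_0(X_t)\,dt,
\end{equation}
where $b_0$ points inward. For $\eta=0$, the limit is a jump process on the sphere~\cite{FR}. Now let $0<\eta<1$ be smooth, as small as we like, with a unique minimizer $p^*$ on the sphere. Then $X_t\to p^*$ in probability for every $t>0$, whatever $b_0$ and the initial condition.

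\paragraph{Link with reflected diffusions.}
Dirichlet-to-Neumann operators generate boundary processes of reflected diffusions~\cite{MO,Hsu,CS}. The relation between this fact and large noise limits was left open in~\cite{FR}. Theorem~\ref{th:refl} gives it for our class. On a clock comparable to the quadratic variation of the dominant noise, the diffusion converges in the uniform topology to a diffusion with a boundary condition on $M$, whose boundary process is $Z$. This limit retains the short excursions called spikes in~\cite{spikes}.

\paragraph{Organization.}
Section~\ref{sec:set} contains the assumptions and statements, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:ex} two examples. The appendix lists the standard tools that we use.

\section{Setting, assumptions and main theorems}\label{sec:set}

\subsection{Notation}
\begin{itemize}
\item $E$ is a compact connected Riemannian manifold. $M\subset E$ is a compact connected submanifold without boundary, of dimension $m\ge1$ and codimension $k$. All data are smooth.
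\item $\rho:E\to[0,1/2]$ is smooth and positive off $M$, and equals $\dist(\cdot,M)$ near $M$. We use Fermi coordinates $z=(x,y)\in\R^m\times\R^k$, in which $\rho=|y|$.
\item $L_1=V_0+\frac12\sum_{i\ge1}V_i^2$, for finitely many vector fields $V_i$.
\item The pseudo-path topology~\cite{MZ} is that of convergence in measure for $e^{-t}dt$.
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\subsection{Setting and assumptions}

\begin{Ass}[Perturbation]\label{a1}
One of the following holds.
\begin{itemize}
\item[(I)] $\partial E=\emptyset$, $k\ge2$, and $L_0$ is an elliptic diffusion generator. We put $q=2$.
\item[(B)] $M=\partial E$, and $L_0$ is a vector field pointing strictly inward. We put $q=1$, and $y$ ranges over $[0,\infty)$.
\end{itemize}
\end{Ass}

\begin{Ass}[Manifold of fixed points]\label{a2}
All the $V_i$ vanish on $M$, and $\sum_{i\ge1}\langle V_i,\xi\rangle^2\ge c\rho^2|\xi|^2$ on $E$.
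\end{Ass}

For $p\in M$, replace each $V_i$ by the normal component of $\partial_yV_i(p,0)y$. This gives the generator $N_p$ of a linear stochastic equation $Y$ in the normal space. Its \emph{moment Lyapunov function} is
\[
\Lambda_p(s)=\lim_{t\to\infty}t^{-1}\log\E|Y_t|^s,\qquad Y_0\ne0 .
\]
It is smooth and convex, vanishes at $0$, and tends to $+\infty$ with $s$. The number $\Lambda_p'(0)$ is the top Lyapunov exponent.

\begin{Ass}[Attraction]\label{a3}
$\Lambda_p'(0)<0$ for all $p\in M$. In case (B), also $\Lambda_p(1)>0$.
\end{Ass}

These assumptions are in force throughout. Let $\alpha(p)$ be the positive zero of $\Lambda_p$; thus $\alpha<1$ in case (B). We extend $\alpha$ smoothly to $E$, with the same range and independently of $y$ near $M$. Put
\[
\beta=\alpha\wedge2,\qquad \beta^*=\max_M\beta,\qquad
\kappa_r=\frac{r^\alpha-r^2}{2-\alpha}\quad\big(=r^2\log(1/r)\text{ where }\alpha=2\big).
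\]
Let $h_s(p,y)$ be the positive solution of $N_ph_s=\Lambda_p(s)h_s$ that is homogeneous of degree $s$ in $y$ and has mean one on the unit sphere. Write $h=h_\alpha$ and $Q=h_2$. We shall see that $Q$ is a quadratic form in $y$.

Let $\D$ be the set of $u\in C(E)\cap C^\infty(E\setminus M)$ such that $u|_M$ is smooth and $\tL u:=\rho^{-2}L_1u$ extends smoothly to $E$. Write $\bar u(p,r)$ for the mean of $u(p,\cdot)$ on $\{|y|=r\}$. The \emph{boundary operator} is
\begin{equation}\label{eq:B}
\B u(p)=\begin{cases}
\displaystyle\lim_{r\to0}\frac{\bar u(p,r)-u(p)}{\kappa_r(p)}&\text{if }\alpha(p)\le2,\\[3mm]
\displaystyle(\alpha(p)-2)\,\frac{L_0u(p)}{L_0Q(p)}&\text{if }\alpha(p)>2.
\end{cases}
\end{equation}
In the second line, $L_0u(p)$ is computed from the second order Taylor expansion of $u$ at $p$. The \emph{effective generator} is
\[
A\ph=\B\Pa\ph,\qquad\ph\in C^\infty(M).
\]
On $\{\alpha\le2\}$ it does not depend on $L_0$.

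Finally, let $L_0^\perp$ consist of the terms of $L_0$ with $q$ derivatives in $y$, with coefficients frozen at $p$. The operator $\hN_p=N_p+L_0^\perp$ generates an affine equation $\widehat Y$, which we start at $0$. Set
\[
\cc(p)=\lim_{t\to\infty}t^{-1}\E\,h(p,\widehat Y_t)\quad\text{if }\alpha(p)<2,\qquad
\cc(p)=L_0Q(p)\quad\text{if }\alpha(p)\ge2 .
\]

\subsection{Main homogenization theorems}

Put $\eps=\gamma^{-1/q}$ and let $X^\eps$ have generator $L^\eps=L_1+\eps^qL_0$. The process with generator $\gamma L_1+L_0$ is $(X^\eps_{\gamma t})$, and $X^0$ is the dominant process. We assume that the law of $X^\eps_0$ converges to some $\mu_0$ as $\eps\to0$.

\begin{The}[Homogenization on the intrinsic clock]\label{th:main}\leavevmode
\begin{enumerate}
\item[(i)] $X^0$ converges almost surely to a point of $M$, and $\Pa$ maps $C^\infty(M)$ into $\D$. The functions $\cc$ and $\B u$, $u\in\D$, are well defined and continuous on $M$, and $\cc>0$. We extend them continuously to $E$, with the same range.
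\item[(ii)] The closure of $A$ generates a conservative Feller semigroup $(T_t)$ on $C(M)$. In particular, the martingale problem for $(A,C^\infty(M))$ is well posed. There is a unique invariant probability $\pi$, and it has full support.
\item[(iii)] Let $Z$ be this Feller process, with initial law $\mu_0\Pa$, and put
\[
S^\eps_t=\int_0^t(\cc\kappa_\eps)(X^\eps_s)\,ds,\qquad Z^\eps=X^\eps\circ(S^\eps)^{-1}.
\]
Then $Z^\eps\to Z$ in law, for the pseudo-path topology and for finite-dimensional distributions at positive times.
\end{enumerate}
\end{The}

\begin{The}[Deterministic time scales]\label{th:real}\leavevmode
\begin{enumerate}
\item[(i)] \emph{Homogenization.} If $\max\alpha>2$, then $(X^\eps_{\gamma t})$ converges in law, as a pseudo-path, to $Z$ time-changed by the inverse of $\int_0^\cdot[(\alpha-2)_+/\cc](Z_s)\,ds$. If $\alpha$ is any constant, then $(X^\eps_{t/\kappa_\eps})$ converges in the same sense to the time change of $Z$ with generator $\cc A$.
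\item[(ii)] \emph{Ageing.} Let $\tau_\theta=\inf\{t:\beta(Z_t)>\theta\}$. If $\theta_1,\dots,\theta_n\in(0,\beta^*)$ are not critical values of $\alpha|_M$, then
\[
\big(X^\eps_{\eps^{-\theta_1}},\dots,X^\eps_{\eps^{-\theta_n}}\big)\longrightarrow\big(Z_{\tau_{\theta_1}},\dots,Z_{\tau_{\theta_n}}\big)\quad\text{in law.}
\]
\item[(iii)] \emph{Selection.} If $\max\alpha\le2$, then for each $t>0$ the distance from $X^\eps_{\gamma t}$ to $\{p\in M:\alpha(p)=\max\alpha\}$ tends to $0$ in probability.
\item[(iv)] \emph{Equilibrium.} Let $\pi_\eps$ be invariant probabilities of $X^\eps$. For $O\subset E$ open and meeting $M$, and $F\subset E$ closed,
\[
\liminf_{\eps\to0}\frac{\log\pi_\eps(O)}{\log(1/\eps)}\ge\sup_{O\cap M}\beta-\beta^*,\qquad
\limsup_{\eps\to0}\frac{\log\pi_\eps(F)}{\log(1/\eps)}\le\max_{F\cap M}\beta-\beta^*,
\]
with $\max\emptyset=0$. If $\max\alpha>2$, then $\pi_\eps$ converges to the probability proportional to $(\alpha-2)_+\cc^{-1}\pi$.
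\end{enumerate}
\end{The}

When $\min\alpha>2$, the limit in (i) has generator $L_0\Pa$, as in~\cite{FR}.

\begin{The}[The reflected diffusion]\label{th:refl}
Put
\[
\Theta^\eps_t=\int_0^t\rho(X^\eps_s)^2ds,\qquad
\Xi^\eps=X^\eps\circ(\Theta^\eps)^{-1},\qquad K^\eps=S^\eps\circ(\Theta^\eps)^{-1}.
\]
Then $(\Xi^\eps,K^\eps)$ converges in law, for the locally uniform topology, to a continuous pair $(\Xi,K)$. The process $\Xi$ is Feller on $E$. The process $K$ is nondecreasing, tends to infinity, and grows only when $\Xi\in M$. For every $u\in\D$,
\begin{equation}\label{eq:refl}
u(\Xi_t)-\int_0^t\tL u(\Xi_s)\,ds-\int_0^t\B u(\Xi_s)\,dK_s
\end{equation}
is a martingale. The boundary process $\Xi\circ K^{-1}$ has the law of $Z$.
\end{The}

\section{Proof of the main theorems}\label{sec:proofs}

Theorem~\ref{th:main} is proved in four steps. We build barriers, construct the effective process, average the fast normal motion, and pass to the limit. The other two theorems follow. The technical input, Proposition~\ref{pr:exp}, is proved last.

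\subsection{Step 1: Barriers and the dominant process}

On functions homogeneous of degree $s$, $N_p$ acts as an elliptic operator on the unit sphere (a point in case (B)). By the Krein--Rutman theorem, its principal eigenvalue is algebraically simple, exceeds the real parts of the other eigenvalues, and has a positive spectral projection. This eigenvalue is $\Lambda_p(s)$. Simplicity makes $\Lambda_p(s)$ and $h_s$ smooth in $(p,s)$. Applying $N_p$ to $|y|^s$ gives $\Lambda_p(s)\ge cs^2-Cs$ for $s\ge0$. By convexity $\Lambda_p'(\alpha(p))>0$, so $\alpha$ is smooth, and $\ell=\Lambda(2)/(2-\alpha)$ is smooth and positive.

Write $f=O_*(w)$ if $|\nabla^jf|\le C\rho^{-j}w$ for $j\le2$. On a ball of radius $\rho(z)/2$ around $z$, rescaled to unit size, $L_1$ is uniformly elliptic with uniformly smooth coefficients. We use the Schauder and Harnack estimates on these balls, where $\rho^\alpha$ and $\kappa_\rho$ vary by bounded factors. By Taylor's formula,
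\[
L_1f=N_xf+O\big(\rho^3|\partial_y^2f|+\rho^2|\partial_yf|+\rho^2|\partial_x\partial_yf|+\rho^2|\partial_x^2f|+\rho|\partial_xf|\big).
\]
Hence, for a smooth exponent $s=s(x)$,
\begin{equation}\label{eq:hs}
L_1h_s=\big(\Lambda(s)+O(\rho\log^2\rho)\big)h_s .
\end{equation}

Fix $\sigma\in(0,\frac12\min\beta)$. The identities
$\kappa_r=r^2\int_r^1t^{\alpha-3}dt=\log(1/r)\int_0^1r^{\alpha+t(2-\alpha)}dt$
give, for $r\le r'\le1/2$,
\begin{equation}\label{eq:k1}
cr^\beta\le\kappa_r\le r^\beta\log(1/r),\qquad c(r'/r)^{2\sigma}\le\kappa_{r'}/\kappa_r\le C(r'/r)^q .
\end{equation}
As $r\to0$, uniformly on $E$ and for any family $f_s$ that is Lipschitz in $s$,
\begin{equation}\label{eq:k2}
\frac{r^2}{\kappa_r}\to(\alpha-2)_+,\qquad\frac{r^\alpha}{\kappa_r}\to(2-\alpha)_+,\qquad
\frac{r^\alpha f_\alpha-r^2f_2}{2-\alpha}=\kappa_r\big(f_\beta+o(1)\big).
\end{equation}
For the last relation, the error is $O(r^{\alpha\vee2})$, and $r^{\alpha\vee2}\le\kappa_r/\log(1/r)$.

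The resonance at $\alpha=2$ is handled by the function $W=(h_\alpha-h_2)/(2-\alpha)$. It is the mean of $-\partial_sh_s$ for $s$ between $\alpha$ and $2$, so it is smooth off $M$. It satisfies
\begin{equation}\label{eq:W}
\overline W(p,r)=\kappa_r(p),\qquad W=O_*(\kappa_\rho),\qquad L_1W=-\ell Q+O(\rho^{\beta+1/2}).
\end{equation}

\begin{Lem}\label{le:lyap}
Let $w=\rho^\sigma$ or $w=\rho^{-\sigma}\kappa_\rho$. There is $U\in C^\infty(E\setminus M)$ with $U\ge cw$, $U=O_*(w)$ and $L_1U\le-w$.
\end{Lem}

\begin{proof}
Near $M$, let $U_0=h_\sigma$ in the first case and $U_0=(h_{\alpha-\sigma}-h_{2-\sigma})/(2-\alpha)$ in the second. Both $\Lambda(\sigma)$ and $\Lambda(\beta-\sigma)$ are negative. By the expansion of $L_1$ and~\eqref{eq:k2}, there is $r_1>0$ such that $U_0\ge cw$, $U_0=O_*(w)$ and $L_1U_0\le-cw$ on $\{\rho\le2r_1\}$. Extend $U_0$ to a smooth positive function on $E\setminus M$.

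By the supermartingale inequality, $X^0$ reaches $F=\{\rho\ge r_1\}$ from $z$ with probability at most $Cw(z)$. By ellipticity, from $F$ it is in $\{Cw<1/2\}$ at time $1$ with probability bounded below. Hence the expected total time in $F$ is bounded, and so is at most $Cw(z)$. Now add to a multiple of $U_0$ the Green potential of a large smooth nonnegative function supported in $F$. Schauder estimates bound its derivatives.
\end{proof}

The first case gives $\E_z\rho(X^0_t)^\sigma\le Ce^{-ct}\rho(z)^\sigma$. The coefficients are Lipschitz and vanish on $M$, so $\E_z\sup_{t\le1}\dist(X^0_t,z)^2\le C\rho(z)^2$. Summing over unit time intervals,
\begin{equation}\label{eq:disp}
\E_z\sup_{s\ge t}\dist(X^0_s,X^0_t)^\sigma\le Ce^{-ct}\rho(z)^\sigma .
\end{equation}
Thus $X^0$ converges to a point of $M$, and $\Pa\ph$ is a uniform limit of continuous functions. It is $L_1$-harmonic off $M$, so $\Pa\ph\in\D$ for smooth $\ph$. Likewise
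\[
Gf(z)=\E_z\int_0^\infty(\rho^2f)(X^0_t)\,dt
\]
defines a bounded operator on $C(E)$. For smooth $f$ we have $Gf\in\D$, $Gf|_M=0$ and $\tL Gf=-f$.

\subsection{Step 2: The effective generator and its martingale problem}

Fix a finite Fermi atlas and a cylinder $D=\{|x|<r_0,\ |y|<r_0\}$, $r_0\le1/2$, such that each $p+\overline D$, $p\in M$, lies in a chart. For $0<r\le1$, let $L^{p,r}$ be the operator built from the fields $r^{-1}V_i(p+rz)$. This family extends smoothly to $r=0$, where the fields are $\partial_yV_i(p,0)y$. We call $L^{p,0}$ the \emph{frozen} operator. In case (I) we rescale $r^2L_0$ in the same way.

The operators $L^{p,r}$ form a compact family on $D$. Their functions $\alpha,h,W$ at $x$ are those of $L_1$ at $p+rx$. Each has its own boundary operator~\eqref{eq:B}, still written $\B$.

\begin{Pro}[Boundary expansion]\label{pr:exp}
There is $\delta>0$ with the following property, uniformly in $L=L^{p,r}$. Let $u$ be continuous on $D$ and smooth off $M$. Suppose that $\ph=u|_M$ and $f=\rho^{-2}Lu$ are smooth, with $\|u\|_\infty+\|\ph\|_{C^6}+\|f\|_{C^6}\le1$. Then on $D/2$,
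\begin{equation}\label{eq:exp}
u=\Phi+aW+bh+O(\rho^{\beta+\delta}),\qquad L\Phi-\rho^2f=a\ell Q+O_*(\rho^{\beta+\delta}).
\end{equation}
Here $b=b(x)$ is continuous, $|b|\le C$, and $\Phi=\ph+\Phi_1+\Phi_2$, with $\Phi_j$ a homogeneous polynomial of degree $j$ in $y$. At each $x$, $\Phi_1$ is linear in $\nabla\ph$, while $\Phi_2$ and $a=a(x)$ are linear in $(\nabla\ph,\nabla^2\ph,f|_M)$, with coefficients smooth in $(p,r,x)$. None of $\Phi,a,b$ depends on the Fermi chart.

If moreover $\alpha(p)<2$, $f\le0$ and $u>0$ off $M$, then $\liminf_{y\to0}u(0,y)/|y|^{\alpha(p)}>0$.
\end{Pro}

The term $\Phi_1$ has mean zero on spheres; in case (B) it is zero by construction. Where $\alpha>2$, $u$ has the same second order Taylor expansion as $\Phi+aQ/(\alpha-2)$. Therefore $\B u$ exists, and
\begin{equation}\label{eq:B2}
\B u=a+(2-\alpha)_+\,b+(\alpha-2)_+\frac{L_0\Phi}{L_0Q},
\end{equation}
the last term being absent in case (B). In particular $\B u$ is continuous.

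\begin{Lem}[Signs]\label{le:sign}
In the setting of Proposition~\ref{pr:exp}:
\begin{itemize}
\item[(a)] If $u\ge u(0)$, then $\B u(0)\ge0$.
\item[(b)] If $\alpha(p)<2$, $u(0)=0$, $f\le0$ and $u>0$ off $M$, then $\B u(0)>0$.
\item[(c)] If $\alpha(p)\ge2$, then $\B u(0)=\Sigma:\nabla^2\ph(0)+v\cdot\nabla\ph(0)-c_1f(0)$, with $\Sigma$ positive definite and $c_1>0$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from~\eqref{eq:B}, and (b) from the last assertion of the proposition. The form in (c) comes from~\eqref{eq:B2}. For the signs, take $\ph=(\xi\cdot x)^2$ and $f(0)=-t\le0$, with $(\xi,t)\ne0$.

Let $l(x,y)$ be $\xi\cdot x$ plus its corrector $\Phi_1$ at $x=0$, so that $L^{p,0}l=0$. The quadratic part of $\Phi$ is $l^2+R(y)$ for some form $R$. By~\eqref{eq:exp},
\[
N_pR=a\ell Q-J,\qquad J=L^{p,0}(l^2)+t|y|^2 .
\]
Assumption~\ref{a2} shows that $J$ is a positive definite form in $y$. If $\alpha(p)=2$, the principal spectral projection kills $N_pR$, so $a>0$. If $\alpha(p)>2$, the form $R'=R+aQ/(\alpha-2)$ solves $N_pR'=-J$. Then $R'=\int_0^\infty e^{sN_p}J\,ds$ is positive definite, and $L_0u(0)=L_0(l^2+R')(0)>0$.
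\end{proof}

By (a), $A$ satisfies the positive maximum principle. The frozen process also satisfies~\eqref{eq:disp}, with $h_\sigma$ as Lyapunov function. It therefore has a limit kernel $\Pa_p$. Put $A_p\psi=\B\Pa_p\psi$ for $\psi\in C_b^\infty(\R^m)$.

The operator $A_p$ commutes with translations, is homogeneous of order $\beta(p)$, kills constants, and satisfies the positive maximum principle. If $\psi=0$ on $B(0,R)$, comparison with a dilated cutoff gives $|A_p\psi(0)|\le CR^{-\beta(p)}\|\psi\|_\infty$. By Courr\`ege's theorem, $A_p$ is thus the generator, on $C_b^\infty$, of a strictly $\beta(p)$-stable L\'evy process. Its exponent $\Psi_p$ satisfies
\[
\operatorname{Re}\Psi_p(\xi)=A_p(1-\cos\xi\cdot x)(0)>0\qquad(\xi\ne0),
\]
by (b) and the strong maximum principle, or by (c).

Write $\|\psi\|_r=\max_{j\le6}r^j\|\nabla^j\psi\|_\infty$, and $\|\psi\|_{r,x}$ for the same norm on $B(x,r)$.

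\begin{Lem}[Freezing]\label{le:freeze}
There is $\delta\in(0,1/4)$ such that, for small $r$, $\ph\in C^\infty(M)$, $\psi\in C_b^\infty(\R^m)$ and $|p-x|\le r^{1/4}$:
\begin{itemize}
\item[(a)] $|A\ph(x)|\le Cr^{-\beta(x)}(\|\ph\|_\infty+\|\ph\|_{r,x})$;
\item[(b)] if $\ph=\psi$ on $B(x,r^{1/2})$, then $|A\ph(x)-A_p\psi(x)|\le Cr^{\delta-\beta(x)}(\|\ph\|_\infty+\|\psi\|_r)$;
\item[(c)] $|A_x\psi(x)-A_p\psi(x)|\le Cr^{\delta-\beta(x)}\|\psi\|_r$.
\end{itemize}
\end{Lem}

\begin{proof}
The functions $u(z)=\Pa\ph(x+rz)$ and $u'(z)=\Pa_p\psi(x+rz)$ are harmonic for $L^{x,r}$ and $L^{p,0}$ respectively. By~\eqref{eq:B},
\[
\B u(0)=r^{\beta(x)}A\ph(x),\qquad\B u'(0)=r^{\beta(p)}A_p\psi(x).
\]
Part (a) now follows from~\eqref{eq:B2}.

For (b), normalize $\|\ph\|_\infty+\|\psi\|_r\le1$. Drive the diffusions of $L^{x,r}$ and $L^{p,0}$ by the same Brownian motion, from the same point of $D$. On $B(0,r^{-1/16})$ their It\^o coefficients differ by $O(r^{1/8})$, and the frozen coefficients are globally Lipschitz. By~\eqref{eq:disp}, the first diffusion leaves this ball with probability $O(r^{\sigma/16})$. Off that event, Gronwall's lemma bounds the mean square distance at time $T$ by $Cr^{1/4}e^{CT}$. After time $T$, both displacements are controlled by~\eqref{eq:disp}. Taking for $T$ a small multiple of $\log(1/r)$ gives $|u-u'|\le Cr^c$ on $D$.

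The two functions have the same boundary values in $D$. Hence their terms $\Phi,a,W,h,\alpha$ differ by $O(r^{1/4})$, and so do the first and last terms of~\eqref{eq:B2}. If one of the two indices exceeds $2$, both middle terms are $O(r^{1/4})$. Otherwise, \eqref{eq:exp} gives
\[
b(0)=\frac{u-\Phi-aW}{h}(0,y)+O(|y|^\delta),
\]
and similarly for $u'$. The two values of $b(0)$ thus differ by $O(r^c|y|^{-4}+|y|^\delta)$. Choose $|y|$ to be a small power of $r$. Since $r^{\beta(p)-\beta(x)}=1+O(r^{1/8})$, (b) follows, with a smaller $\delta$. Part (c) is (b) applied twice to a cutoff of $\psi$.
\end{proof}

By (c) applied to $e^{i\xi\cdot x/r}$, $\Psi_p(\xi)$ is continuous in $p$, uniformly for $|\xi|=1$. Compactness gives
\begin{equation}\label{eq:ell}
c|\xi|^{\beta(p)}\le\operatorname{Re}\Psi_p(\xi)\le|\Psi_p(\xi)|\le C|\xi|^{\beta(p)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
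\emph{The frozen resolvent.} Let $(\Delta_j)_{j\ge0}$ be Littlewood--Paley blocks on $\R^m$, and write $r=2^{-j}$. We claim that for $j\ge1$, uniformly in $\lambda>0$ and $p$,
\begin{equation}\label{eq:LP}
\|(\lambda-A_p)^{-1}\Delta_jf\|_r\le Cr^{\beta(p)}\|f\|_\infty .
\end{equation}
Remove from the stable process its jumps larger than $1$. By~\eqref{eq:ell}, the remaining law at time $1$ has a characteristic function bounded in the Schwartz class. So each derivative of the stable density at time $1$ is bounded in $L^1$. A block at unit frequency is an arbitrarily high power of the Laplacian applied to a function bounded by $C\|f\|_\infty$. By scaling, its image under $e^{tA_p}$ is $O((1+t)^{-2}\|f\|_\infty)$ in $C^6$. Integrating in $t$ and rescaling proves~\eqref{eq:LP}.

\emph{An approximate resolvent.} Let $f\in C^\infty(M)$ with $\|f\|_\infty\le1$. Using a fixed partition of unity, we may suppose that $f$ is supported in $\{\zeta=1\}$. Here $\zeta$ is a cutoff supported in a coordinate ball $O$ on which $\beta$ oscillates by less than $\delta/2$. For large $j$, take a regular partition of unity $(\chi_i)$ with supports in balls $B(p_i,r^{1/4})$, and set
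\[
v_i=(\lambda-A_{p_i})^{-1}\Delta_jf,\qquad\ph_j=\sum_i\zeta\chi_iv_i .
\]
Fix $x\in O$ and let $\psi=\sum_i(\zeta\chi_i)(x)v_i$. By~\eqref{eq:LP}, $\|\psi\|_r\le Cr^{\beta(x)}$ and $\|\ph_j\|_\infty\le Cr^{\beta(x)-\delta/2}$.

Let $\vartheta$ be a cutoff equal to $1$ on $B(x,r^{1/2})$ and supported in the double ball. Then $\|\vartheta(\ph_j-\psi)\|_r\le Cr^{1/4+\beta(x)}$. Apply Lemma~\ref{le:freeze}(a) to $\vartheta(\ph_j-\psi)$, (b) to $\ph_j-\vartheta(\ph_j-\psi)$, and (c) to each $v_i$. We get
\[
(\lambda-A)\ph_j(x)=\sum_i(\zeta\chi_i)(x)\,(\lambda-A_{p_i})v_i(x)+O(r^{\delta/2})=\zeta\Delta_jf(x)+O(r^{\delta/2}).
\]
Off $O$, part (a) at a fixed scale gives $|A\ph_j|\le C\|\ph_j\|_\infty\le Cr^{\min\beta}$. These errors are summable in $j$, uniformly in $\lambda$.

Use this $\ph_j$ for $j>j_0$. For $j\le j_0$ take $\ph_j=\lambda^{-1}\zeta\Delta_jf$, whose error is at most $C_{j_0}/\lambda$. Choose $j_0$ large, then $\lambda$ large. The linear map $Hf=\sum_j\ph_j$ then satisfies $(\lambda-\overline A)H=I-H'$ with $\|H'\|\le1/2$. This holds on smooth functions and extends to $C(M)$ by density.

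Hence $\lambda-A$ has dense range, and $\overline A$ generates a Feller semigroup. Moreover $H$ is a norm limit of compact operators, so the resolvent $R_\lambda=H(I-H')^{-1}$ is compact.

\emph{Irreducibility.} Let $f\ge0$ be continuous and nonzero, and suppose that $F=\{R_\lambda f=0\}$ is not empty. It is a closed proper subset which $Z$ cannot leave. So $A\ph(p)\le0$ whenever $p\in F$ and $\ph\le\ph(p)=0$ on $F$.

If $\alpha(p)<2$ for some $p\in F$, a nonzero $\ph\ge0$ vanishing on $F$ contradicts Lemma~\ref{le:sign}(b). Otherwise $\alpha\ge2$ on $F$. As $M$ is connected, some coordinate ball $B(x_0,R)$ disjoint from $F$ touches $F$ at a point $p$. For large $n$, a cutoff of $e^{-n|x-x_0|^2}-e^{-nR^2}$ contradicts Lemma~\ref{le:sign}(c).

Thus $R_\lambda f>0$ everywhere, and the only fixed functions of $\lambda R_\lambda$ are the constants. By the Fredholm alternative the invariant probability is unique. It has full support because $\pi(f)=\lambda\pi(R_\lambda f)>0$.
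\end{proof}

Since $\inf R_\lambda f>0$, the Markov property also gives
\begin{equation}\label{eq:rec}
\int_0^\infty f(Z_t)\,dt=\infty\quad\text{a.s., for every nonzero }f\ge0\text{ in }C(M).
\end{equation}

\subsection{Step 3: Averaging at distance $\eps$ from $M$}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the normal bundle, with $\chi=\chi(|y|)$, define
\[
g=\hN\big((1-\chi)h_\beta\big)-\Lambda(\beta)h_\beta .
\]
This function is continuous. It is bounded, since $g=L_0^\perp h_\beta=O(|y|^{\beta-q})$ for $|y|\ge2$. The next lemma completes the proof of Theorem~\ref{th:main}(i).

\begin{Lem}\label{le:c}
$\hN_p$ has a unique invariant probability $\mm_p$, which is continuous in $p$. Moreover $\cc(p)=\mm_p(g)>0$.
\end{Lem}

\begin{proof}
For $0<s<\alpha(p)$, $(1-\chi)h_s$ is a Lyapunov function. So an invariant law exists and has moments of all orders below $\alpha(p)$. The moment of order $\sigma$ is bounded in $p$. The difference of two solutions of the affine equation solves the linear one and tends to $0$. This gives uniqueness, convergence in law of $\widehat Y_t$ to $\mm_p$, and, by tightness, continuity in $p$.

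If $\alpha\ge2$, then $g=L_0^\perp Q-\hN(\chi Q)$, so $\mm_p(g)=L_0Q(p)>0$.

If $\alpha<2$, Dynkin's formula for $(1-\chi)h$ gives $\cc(p)=\mm_p(g)$. The function $h'=(1-\chi)(h-h_{\alpha-\sigma})$ tends to infinity, and $\hN h'>0$ for large $|y|$ because $\sigma<q$. Let $\vartheta$ be smooth and convex, zero on $(-\infty,R]$, and of slope $1$ near $+\infty$. For large $R$, $\hN\vartheta(h')$ is nonnegative, and positive for large $|y|$.

The function $\vartheta(h')-(1-\chi)h$ and its scaled derivatives are $O(|y|^{\alpha-\sigma})$ at infinity. By truncation, its image under $\hN$ has mean zero. So $\mm_p(g)=\mm_p(\hN\vartheta(h'))$. This is positive, since $\mm_p$ has unbounded support by ellipticity.
\end{proof}

For $u\in\D$, extend the function $\Phi$ of~\eqref{eq:exp} smoothly to $E$, and put
\[
v=u-\Phi,\qquad u_\eps=\Phi+\big(1-\chi(\rho/\eps)\big)v .
\]
Then $u_\eps\in C^\infty(E)$ and $u_\eps\to u$ uniformly.

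\begin{Lem}\label{le:test}
The functions $H_\eps=(L^\eps u_\eps-\rho^2\tL u)/\kappa_\eps$ are uniformly bounded on $E$. Locally uniformly on the normal bundle,
\[
H_\eps(x,\eps y)\to H_0(x,y):=(\alpha-2)_+L_0\Phi(x)+\big(a+(2-\alpha)_+b\big)(x)\,g(x,y).
\]
In particular $\mm_x(H_0)=\cc(x)\B u(x)$.
\end{Lem}

\begin{proof}
By~\eqref{eq:exp}, $v=O(\kappa_\rho)$ and $L_1v=O_*(\kappa_\rho)$. Schauder estimates give $v=O_*(\kappa_\rho)$, with the corresponding H\"older bound on $\nabla^2v$.

For $\rho\ge2\eps$ we have $\kappa_\eps H_\eps=\eps^qL_0u=O(\eps^q+(\eps/\rho)^q\kappa_\rho)$, which is $O(\kappa_\eps)$ by~\eqref{eq:k1}. In general,
\[
\kappa_\eps H_\eps=\eps^qL_0\Phi+L^\eps\big((1-\chi(\rho/\eps))v\big)-L_1v,
\]
and each term is $O(\kappa_\eps)$ for $\rho\le2\eps$.

By~\eqref{eq:k2}, the first term contributes $(\alpha-2)_+L_0\Phi$ to the limit. Put $a'=a+(2-\alpha)_+b$. By~\eqref{eq:exp} and~\eqref{eq:k2},
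\[
v(x+\eps x',\eps y)/\kappa_\eps(x)\to a'(x)h_\beta(x,y),
\]
uniformly in $x$ and locally uniformly in $(x',y)$, $y\ne0$. By interpolation, this holds in $C^2_{\rm loc}$. The limit does not depend on $x'$, so the second term contributes $a'\hN((1-\chi)h_\beta)$. The third contributes $a\ell(\alpha-2)_+Q=-a'\Lambda(\beta)h_\beta$. The last assertion follows from Lemma~\ref{le:c} and~\eqref{eq:B2}.
\end{proof}

Take $w=\rho^{-\sigma}\kappa_\rho$ in Lemma~\ref{le:lyap}, and set $U_\eps=\eps^\sigma(1-\chi(\rho/\eps))U$. For $\rho\ge R\eps$ with $R$ large, $|\eps^qL_0U|\le w/2$. For $\rho\le R\eps$, both $L^\eps U_\eps$ and $\eps^\sigma w$ are $O(\kappa_\eps)$. Hence
\begin{equation}\label{eq:Ue}
L^\eps U_\eps\le-\tfrac12\eps^\sigma w+C\kappa_\eps\le-cU_\eps+C\kappa_\eps\quad\text{on }E .
\end{equation}
Note that $\|\kappa_\eps\|_\infty=o(\eps^\sigma)$. Gronwall's lemma, on either clock, then gives
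\begin{equation}\label{eq:near}
\sup_z\E_z\rho(Z^\eps_t)\to0\quad(t>0),\qquad\sup_z\E_z\rho(X^\eps_{t_\eps})\to0\quad(t_\eps\to\infty).
\end{equation}

\begin{Lem}[Averaging]\label{le:av}
Consider the finite positive measures $\nu$ on $E$ with $|\nu(L^\eps F)|\le2\|F\|_\infty$ for all $F\in C^\infty(E)$. Write $n(\nu)=1+\nu(\cc\kappa_\eps)$. Uniformly over these measures, as $\eps\to0$:
\begin{itemize}
\item[(a)] $\nu(\rho>\eta)\le C_\eta\eps^{-\sigma}n(\nu)$ for each $\eta>0$;
\item[(b)] $\nu(\kappa_\eps f)=o(n(\nu))$ for each $f\in C(E)$ vanishing on $M$;
\item[(c)] $\nu(L^\eps u_\eps)=\nu(\rho^2\tL u+\cc\kappa_\eps\B u)+o(n(\nu))$ for each $u\in\D$.
\end{itemize}
\end{Lem}

\begin{proof}
By~\eqref{eq:Ue}, $\nu(\eps^\sigma w)\le Cn(\nu)$, which gives (a). By~\eqref{eq:k1}, $\eps^\sigma w\ge c(\rho/\eps)^\sigma\kappa_\eps$ for $\rho\ge\eps$. So the measures $\kappa_\eps\nu/n(\nu)$ have bounded mass and give mass $O(R^{-\sigma})$ to $\{\rho>R\eps\}$. This proves (b). It also shows that their images under $(x,y)\mapsto(x,y/\eps)$ are tight on the normal bundle.

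Let $\Pi$ be a limit point along any sequence with $\eps\to0$. For smooth compactly supported $\psi$, the function $F=\kappa_\eps(x)\psi(x,y/\eps)$ tends to $0$ uniformly, and
\[
L^\eps F=\kappa_\eps\big[(\hN\psi)(x,y/\eps)+O(\eps\log^2\eps)\big].
\]
Hence $\Pi(\hN\psi)=0$. The operator $\hN$ commutes with multiplication by functions of $x$. By Echeverr\'ia's theorem, the conditional law of $y$ given $x$ under $\Pi$ is therefore $\mm_x$. Lemma~\ref{le:test} now gives (c).
\end{proof}

\subsection{Step 4: Identification of the limit}

For $\lambda,\mu\ge0$, not both zero, define
\[
R^\eps_{\lambda,\mu}(f_1,f_2)(z)=\E_z\int_0^\infty e^{-\lambda\Theta^\eps_t-\mu S^\eps_t}\big[f_1(X^\eps_t)\,d\Theta^\eps_t+f_2(X^\eps_t)\,dS^\eps_t\big].
\]
Then $R^\eps_{\lambda,\mu}(\lambda,\mu)=1$. The measure $\nu(F)=\E_z\int_0^\infty e^{-\lambda\Theta^\eps_t-\mu S^\eps_t}F(X^\eps_t)\,dt$ is finite, since for fixed $\eps$ we have $\min\kappa_\eps>0$ and $\inf_z\E_z\Theta^\eps_1>0$. By Dynkin's formula it satisfies the hypothesis of Lemma~\ref{le:av}. Applying that formula to $u_\eps$, we obtain for $u\in\D$, uniformly on $E$,
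\begin{equation}\label{eq:key}
u=R^\eps_{\lambda,\mu}\big(\lambda u-\tL u,\ \mu u-\B u\big)+o\big(1+R^\eps_{\lambda,\mu}(0,1)\big).
\end{equation}

Take $\lambda=0$ and $u=\Pa\ph$. The range of $\mu-A$ is dense, and functions vanishing on $M$ are negligible by Lemma~\ref{le:av}(b). So the resolvent of $Z^\eps$ satisfies
\[
R^\eps_{0,\mu}(0,f)\to\Pa R_\mu(f|_M)\quad\text{uniformly, for all }f\in C(E).
\]
By Lemma~\ref{le:test}, the functions $t\mapsto\E_zu_\eps(Z^\eps_t)$ are Lipschitz, uniformly in $\eps$ and $z$. Along any $z_\eps\to z$, their Laplace transforms converge to that of $\Pa T_t\ph(z)$. Hence the functions themselves converge. With~\eqref{eq:near} and the density of $C^\infty(M)$, this yields
\begin{equation}\label{eq:semi}
\sup_z\big|\E_zf(Z^\eps_t)-\Pa T_t(f|_M)(z)\big|\to0,\qquad f\in C(E),\ t>0 .
\end{equation}
The Markov property gives convergence of finite-dimensional distributions at positive times. Pseudo-path convergence follows (see the appendix). Theorem~\ref{th:main} is proved. \qed

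\subsection{Proof of Theorem~\ref{th:real}}

We use Skorokhod's representation, so that $Z^\eps\to Z$ in measure almost surely. Note that $(S^\eps)^{-1}_s=\int_0^s(\cc\kappa_\eps)^{-1}(Z^\eps_t)\,dt$.

\paragraph{Homogenization.}
Let $t_\eps=\gamma$ in the first case and $t_\eps=1/\kappa_\eps$ in the second. Then $\omega_\eps=(t_\eps\cc\kappa_\eps)^{-1}$ converges uniformly to $\omega=(\alpha-2)_+/\cc$, respectively $1/\cc$. Put $I^\eps_s=\int_0^s\omega_\eps(Z^\eps_t)\,dt$. For $\psi\in C_c([0,\infty)\times E)$,
\[
\int_0^\infty\psi(t,X^\eps_{t_\eps t})\,dt=\int_0^\infty\psi(I^\eps_s,Z^\eps_s)\,\omega_\eps(Z^\eps_s)\,ds .
\]
By~\eqref{eq:rec}, the right side involves only a bounded range of $s$. So it converges to the same expression for $Z$ and $\omega$. This proves (i).

\paragraph{Immediate entrance.}
Let $\theta\in(0,\beta^*)$ be noncritical and $\alpha(p)=\theta$. We claim that $\tau_\theta=0$ almost surely when $Z_0=p$.

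Take a nonzero bump $\psi\ge0$ compactly supported in $\{x:\nabla\alpha(p)\cdot x>0\}$. For small $r$, $\ph_r=\psi((\cdot-p)/r)$ is supported in $\{\beta>\theta\}$. By Lemmas~\ref{le:sign}(b) and~\ref{le:freeze}(b), there is $\eta>0$ with $A\ph_r\ge cr^{-\theta}$ on $B(p,\eta r)$. Also $A\ph_r\ge-Cr^{-\theta}$ everywhere: use Lemma~\ref{le:freeze}(a) on the support of $\ph_r$, and the maximum principle elsewhere.

Lemma~\ref{le:freeze}(a), applied to a cutoff, shows that $Z$ leaves $B(p,\eta r)$ by time $t$ with probability at most $Ctr^{-\theta}$. Dynkin's formula gives $\E_p\ph_r(Z_t)\ge c$ when $t$ is a small multiple of $r^\theta$. Blumenthal's zero-one law proves the claim. By the strong Markov property, for every initial law,
\begin{equation}\label{eq:tau}
\tau_\theta=\inf\{t:\beta(Z_t)\ge\theta\}\quad\text{a.s.}
\end{equation}

\paragraph{Ageing.}
Let $t_\eps\in[\eps^{-\theta}/2,\eps^{-\theta}]$ be deterministic. Let $(Z,S,\xi)$ be a limit point of $(Z^\eps,S^\eps_{t_\eps},X^\eps_{t_\eps})$, with $S\in[0,\infty]$.

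If $s>\tau_\theta$, then before time $s$ the path $Z$ spends positive time in $\{\beta>\theta+\eta\}$ for some $\eta>0$. By~\eqref{eq:k1}, $\eps^\theta(S^\eps)^{-1}_s\to\infty$. Therefore $S\le\tau_\theta$, and $\tau_\theta$ is finite by~\eqref{eq:rec}.

By~\eqref{eq:near}, $\xi\in M$. The Markov property at $t_\eps$ and~\eqref{eq:semi} give
\[
\E\,\frac1\eta\int_0^\eta\dist(Z_{S+t},\xi)\,dt\le\sup_{p\in M,\ t\le\eta}\E_p\dist(Z_t,p).
\]
Letting $\eta\to0$ shows that $\xi=Z_S$.

Before time $\eps^{-\theta}$, $X^\eps$ spends at most $C\eps^{\eta-\theta}S^\eps_{\eps^{-\theta}}$ in $\{\beta\le\theta-\eta\}$. The variables $S^\eps_{\eps^{-\theta}}$ are tight, so this is $o(\eps^{-\theta})$ in probability. We can thus choose $t'_\eps\in[\eps^{-\theta}/2,\eps^{-\theta}]$ with $\E(\theta-\beta(X^\eps_{t'_\eps}))_+\to0$.

Take a joint limit point for $t'_\eps$ and $t_\eps=\eps^{-\theta}$. It satisfies $S'\le S\le\tau_\theta$ and $\beta(Z_{S'})\ge\theta$. By~\eqref{eq:tau}, $S=\tau_\theta$, so $\xi=Z_{\tau_\theta}$. This identification holds jointly with $Z$, hence jointly for several $\theta$. This proves (ii).

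\paragraph{Selection.}
By Sard's theorem there are noncritical $\theta<\beta^*$ arbitrarily close to $\beta^*$. Since $\beta^*\le q$, we may restart the process at time $\gamma t-\eps^{-\theta}$. Along any subsequence where its law at that time converges, (ii) shows that the limit of $X^\eps_{\gamma t}$ lies in $M\cap\{\beta\ge\theta\}$. This proves (iii).

\paragraph{Equilibrium.}
Lemma~\ref{le:av} applies to $\nu=\pi_\eps/\pi_\eps(\cc\kappa_\eps)$. Every limit point of the probabilities $\cc\kappa_\eps\nu$ is carried by $M$ and annihilates $A\ph$ for smooth $\ph$. Hence $\cc\kappa_\eps\nu\to\pi$.

As $\pi$ has full support, \eqref{eq:k1} gives $\nu(O)\ge\eps^{-\beta(p)+o(1)}$ for each $p\in O\cap M$. On the other hand,
\[
\nu(F)\le C\eps^{-\max\{\beta(z):\,z\in F,\ \rho(z)\le\eta\}}+C_\eta\eps^{-\sigma},
\]
where $\eta$ and $\sigma$ are arbitrarily small. In particular $\nu(E)=\eps^{-\beta^*+o(1)}$, and the two bounds follow. Finally $\eps^2\nu\to(\alpha-2)_+\cc^{-1}\pi$ by~\eqref{eq:k2}. \qed

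\subsection{Proof of Theorem~\ref{th:refl}}

\paragraph{Resolvents.}
Let $u_0=G1$. Then $\tL u_0=-1$, and $\B u_0\ge c$ by Lemma~\ref{le:sign} and continuity. For $u_0$, \eqref{eq:key} reads
\[
R^\eps_{\lambda,\mu}(1,0)-R^\eps_{\lambda,\mu}(0,\B u_0)=O(1)+o\big(R^\eps_{\lambda,\mu}(0,1)\big).
\]
Since $R^\eps_{\lambda,\mu}(\lambda,\mu)=1$, it follows that $R^\eps_{\lambda,\mu}(1,1)\le C(1+(\lambda+\mu)^{-1})$ for small $\eps$. Put
\[
\mathcal T_{\lambda,\mu}u=\big(\lambda u-\tL u,\ \mu u|_M-\B u\big)\in C(E)\times C(M).
\]
Letting $\eps\to0$ in~\eqref{eq:key} gives
\begin{equation}\label{eq:apriori}
\|u\|_\infty\le C\big(1+(\lambda+\mu)^{-1}\big)\|\mathcal T_{\lambda,\mu}u\|,\qquad u\in\D .
\end{equation}

For $\lambda=0$ the range of $\mathcal T_{\lambda,\mu}$ is dense: take $u=Gf+\Pa\ph$ and use Theorem~\ref{th:main}(ii). By~\eqref{eq:apriori}, a small change of $(\lambda,\mu)$ changes $\mathcal T_{\lambda,\mu}u$ by at most half its norm, and so preserves density of the range. The size of the allowed change is locally uniform. Thus the range is dense for all $(\lambda,\mu)\ne(0,0)$. By~\eqref{eq:key} and Lemma~\ref{le:av}(b), for continuous $f_1,f_2$ the function $R^\eps_{\lambda,\mu}(f_1,f_2)$ converges uniformly to a continuous function $R_{\lambda,\mu}(f_1,f_2)$.

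Given $\eta>0$, choose a smooth $\vartheta$ with $|\vartheta|\le\eta$ and $\vartheta(t)=t$ near $0$. Then $\vartheta(u_0)\in\D$ coincides with $u_0$ near $M$. So~\eqref{eq:key} gives $cR_{\lambda,0}(0,1)\le2\eta+C_\eta/\lambda$, and
\begin{equation}\label{eq:small}
\|R_{\lambda,0}(0,1)\|_\infty\to0\qquad(\lambda\to\infty).
\end{equation}
By~\eqref{eq:key} again, $\lambda R_{\lambda,0}(u,0)\to u$ for $u\in\D$. The space $\D$ is dense in $C(E)$, as it contains $\Pa C^\infty(M)+C_c^\infty(E\setminus M)$. So the limit $R_{\lambda,0}(\cdot,0)$ of the resolvents of $\Xi^\eps$ is strongly continuous. It is therefore the resolvent of a Feller semigroup.

\paragraph{Convergence.}
For $f_\eps=R^\eps_{\lambda,0}(f,0)$, the process $f_\eps(\Xi^\eps_t)-\int_0^t(\lambda f_\eps-f)(\Xi^\eps_s)\,ds$ is a martingale. The uniform limits of such $f_\eps$ are dense in $C(E)$, so $(\Xi^\eps)$ is tight. Next,
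\[
\E_zK^\eps_t\le e\,R^\eps_{1/t,0}(0,1)(z).
\]
With~\eqref{eq:small}, the strong Markov property and Aldous' criterion, this shows that $(K^\eps)$ is tight. All paths are continuous, so tightness holds for the locally uniform topology.

The joint moments of the variables $\int_0^\infty e^{-\lambda t-\mu K^\eps_t}f(\Xi^\eps_t)\,dt$, with $\lambda>0$ and $\mu\ge0$, are finite sums of iterates of the operators $R^\eps$. Hence they converge. These variables separate continuous paths, so the limit law of $(\Xi,K)$ is unique. Taking $\mu=0$ identifies $\Xi$ with the Feller process above.

\paragraph{Properties of the limit.}
Since $R_{1,0}(0,\rho)=0$, $K$ grows only on $M$. Since $R_{0,1}(1,0)$ is finite, $\int_0^\infty e^{-K_t}dt<\infty$, so $K_\infty=\infty$.

Apply Lemma~\ref{le:av}(c) to the occupation measure of $X^\eps$ up to time $(\Theta^\eps)^{-1}_t$. It shows that the mean increment of~\eqref{eq:refl}, written for $(\Xi^\eps,K^\eps)$, tends to $0$ uniformly in the starting point. Moreover $\E(K^\eps_t)^2\le2(\sup_z\E_zK^\eps_t)^2$ is bounded. The Markov property and uniform integrability give the martingale property in the limit.

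Finally, $Z^\eps=\Xi^\eps\circ(K^\eps)^{-1}$. In a Skorokhod representation, this converges to $\Xi\circ K^{-1}$ at every continuity point of the right-continuous inverse $K^{-1}$. Theorem~\ref{th:main}(iii) identifies the law of the limit. \qed

\subsection{Proof of Proposition~\ref{pr:exp}}

This proof uses only Step 1. Its constants are uniform because the family $(L^{p,r})$ is compact.

\paragraph{The polynomial part.}
In case (I), $N_x$ preserves the linear forms in $y$. None of them is positive on the sphere, so its eigenvalues on them have real part less than $\Lambda_x(1)$. Thus $N_x$ is invertible on linear forms where $\alpha\ge1$.

The operator $N_x$ also preserves the quadratic forms. The principal spectral projection of $|y|^2$ is nonzero, so $Q$ is a quadratic form. On the forms killed by this projection, the eigenvalues have real part less than $\Lambda_x(2)$. Thus $N_x$ is invertible on these forms where $\alpha\ge2$.

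Choose $0<\eta<\min(1/4,\min\alpha)$ such that these two properties persist where $\alpha\ge1-2\eta$ and $\alpha\ge2-2\eta$ respectively. In case (B), require instead that $\alpha<1-2\eta$. For $j=1,2$, let $\chi_j$ be a smooth function of $\alpha$, equal to $1$ for $\alpha\ge j-\eta$ and to $0$ for $\alpha\le j-2\eta$.

Extend $\ph$ independently of $y$. Let $P_1$ be the linear Taylor term in $y$ of $L\ph$, and put $\Phi_1=-\chi_1N_x^{-1}P_1$. Let $P_2$ be the quadratic term of $L(\ph+\Phi_1)-\rho^2f$. Define $a$ and $\Phi_2$, the latter killed by the projection, by
\[
\chi_2P_2=a\ell Q-N_x\Phi_2 .
\]
Then
\[
L\Phi-\rho^2f=a\ell Q+(1-\chi_1)P_1+(1-\chi_2)P_2+O_*(\rho^3)=a\ell Q+O_*(\rho^{\beta+\eta}).
\]
By~\eqref{eq:W}, the function $v=u-\Phi-aW$ satisfies $Lv=O(\rho^{\beta+\eta})$. It is bounded and continuous, and vanishes on $M$.

\paragraph{A growth estimate.}
Work in a small cylinder around $(x_0,0)$, on which $\alpha$ oscillates by at most $\eta/16$. Put $s=\min(\alpha(x_0),2+\eta/2)-\eta/8$.

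Suppose that $v=O(\rho^{s'})$, with $0\le s'\le s$. For a cutoff $\zeta(x)$, the interior gradient estimate gives
\[
L(\zeta v)=O(\rho^{\beta+\eta}+\rho^{s'+1}).
\]
If $0<s''\le\min(s,s'+1)$, then $Lh_{s''}\le-c\rho^{s''}$ by~\eqref{eq:hs}. The maximum principle yields $|\zeta v|\le Ch_{s''}$. Three such steps, from $s'=0$ and on shrinking cylinders, give $v=O(\rho^s)$.

If $\alpha(x_0)\ge2+\eta/4$, we have proved $v=O(\rho^{2+\eta/8})$. If $\alpha(x_0)\le2+3\eta/8$, then $Lv$ and $L(\zeta v)$ are $O(\rho^{\alpha+\eta/2})$. In that case one more step, with the barrier $h-h_{\alpha+\eta/2}$, gives $v=O(h)$.

\paragraph{A barrier for the quotient.}
Assume $\alpha(x_0)\le2+3\eta/8$, and define $L^hw=h^{-1}(L(hw)-wLh)$. This operator has the principal part of $L$, a drift $O(\rho)$, and no term of order zero. By~\eqref{eq:hs}, $L^h(h_s/h)=(\Lambda(s)+o(1))h_s/h$. For $x_1$ near $x_0$ and small $R$, put
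\[
D_R=\{|x-x_1|<R,\ 0<|y|<R\},\qquad\Sigma_R=\{|x-x_1|\le R/2,\ |y|=\tau R\}.
\]
We claim that for a suitable constant $\tau\in(0,1/4)$ the following holds. Let $w\ge0$ on $D_R$ and $w\ge\mu\ge0$ on $\Sigma_R$, and suppose that $L^hw\le C\rho^{\eta/2}$ wherever $w\le\mu$. Then
\begin{equation}\label{eq:claim}
w\ge\mu/2-C'R^{\eta/2}\quad\text{on }D_{\tau R}.
\end{equation}

To see this, fix $x_2$ with $|x_2-x_1|\le R/4$. On $\{|x-x_2|<R/4,\ 0<|y|<\tau R\}$ consider
\[
w_0=\frac12-\frac{16|x-x_2|^2}{R^2}+\frac{C_1}{R}\frac{h_{\alpha+1}}h .
\]
The image under $L^h$ of the middle term is $O(\rho/R)$. Choose $C_1$ so that $L^hw_0\ge0$, and then $\tau$ so that the last term is at most $1/2$. For $t>0$ put
\[
J=w-\mu w_0+C_2\Big(C_3R^{\eta/2}-\frac{h_{\alpha+\eta/2}}h\Big)+t\,\frac{h_{\alpha/2}}h ,
\]
where $C_3$ makes the bracket nonnegative. Then $J\ge0$ on $\{|y|=\tau R\}$ and on $\{|x-x_2|=R/4\}$, and $J\to+\infty$ at $M$. At a negative interior minimum we would have $w<\mu$, hence $L^hJ<0$ if $C_2$ is large. This is impossible. Setting $x=x_2$ and letting $t\to0$ proves~\eqref{eq:claim}.

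\paragraph{Conclusion.}
The function $v/h$ is bounded, and $L^h(v/h)=O(\rho^{\eta/2})$. Let $\omega(R)$ be its oscillation on $D_R$. At a given point of $\Sigma_R$, one of the functions $v/h-\inf_{D_R}(v/h)$ and $\sup_{D_R}(v/h)-v/h$ is at least $\omega(R)/2$.

The set $\Sigma_R$ is connected. By Harnack's inequality, that function is at least $c\,\omega(R)-CR^{\eta/2}$ on all of $\Sigma_R$. Then~\eqref{eq:claim} gives
\[
\omega(\tau R)\le(1-c/2)\,\omega(R)+CR^{\eta/2}.
\]
Hence $\omega(R)\le CR^\delta$ for some $\delta\in(0,\eta/8]$. So $v/h=b_0(x)+O(\rho^\delta)$, with $b_0$ H\"older continuous.

Let $b$ be $b_0$ times a cutoff in $\alpha$ which equals $1$ for $\alpha\le2+\eta/4$ and $0$ for $\alpha\ge2+3\eta/8$. Where $\alpha\ge2+\eta/4$, both $v$ and $bh$ are $O(\rho^{2+\eta/8})$. This proves~\eqref{eq:exp}.

For the last assertion, take $x_1=0$ and let $w$ be the multiple of $u/h$ whose minimum on $\Sigma_R$ is $1$. Where $w\le1$ we have $L^hw\le C\rho\log^2\rho$. For small $R$, \eqref{eq:claim} gives $w\ge1/4$ on $D_{\tau R}$. \qed

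\section{Examples}\label{sec:ex}

\subsection{Diffusion in a ball with a radial dominant drift}

Consider~\eqref{eq:ball} in dimension at least two, with smooth coefficients, $0<\eta<1$, and $b_0$ strictly inward. With $y=1-|z|$,
\[
N_p=2y^2\partial_y^2+2\eta(p)y\partial_y,\qquad\Lambda_p(s)=2s\big(s-1+\eta(p)\big).
\]
We are in case (B), with $\alpha=1-\eta$ and $\eps=1/\gamma$. Theorem~\ref{th:real}(iii) gives the collapse onto the minimizers of $\eta$ stated in the introduction. By (ii), for almost every $\vartheta\in(\min_M\eta,1)$, the position at time $\gamma^{-\vartheta}$ converges in law to the entrance point of $Z$ in $\{\eta<\vartheta\}$. If $\eta$ is constant, (i) gives a jump process of order $1-\eta$ on the time scale $\gamma^{-\eta}$.

\subsection{Diffusion with a prescribed index}

Let $\alpha$ be any smooth positive function on the torus $\mathbb T^m$, and let $k\ge2$. Take $E=\mathbb T^m\times\mathbb S^k$, with a metric that is flat near $M=\mathbb T^m\times\{0\}$. Near $M$ let
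\[
L_1=|y|^2\Delta+\big(2-k-\alpha(x)\big)\,y\cdot\nabla_y,\qquad L_0=\Delta,
\]
and extend both operators elliptically. Then $h_s=|y|^s$ and $\Lambda(s)=s(s-\alpha)$, so the index is $\alpha$.

The law $\mm_p$ has density proportional to $(1+|y|^2)^{-(k+\alpha)/2}$. On radial functions, the frozen equation is the extension problem of~\cite{MO,CS}. Where $\alpha=\alpha(p)\le2$, one finds
\[
\cc=\frac{2\alpha\,\Gamma(\frac{k+\alpha}2)}{\Gamma(\frac k2)\Gamma(\frac\alpha2)},\qquad
A_p=-2^{1-\alpha}\frac{\Gamma(2-\frac\alpha2)}{\Gamma(1+\frac\alpha2)}\,(-\Delta_x)^{\alpha/2}.
\]
Where $\alpha\ge2$,
\[
\cc=2k,\qquad A=\frac{\alpha-2+k}{2k}\,\Delta_x .
\]
The formulas agree at $\alpha=2$. Suppose that $\alpha$ takes values on both sides of $2$. Inside $\{\alpha>2\}$, the large noise limit is the diffusion with generator $(1+k/(\alpha-2))\Delta_x$. The excursions of $Z$ into $\{\alpha\le2\}$ take no time in this limit.

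\appendix
\section{Standard tools}

Besides the Krein--Rutman theorem and interior elliptic estimates~\cite{GT}, we use the following facts.
\begin{itemize}
\item \emph{Feller generators} \cite[Theorems 4.2.2 and 4.4.1]{EK}. Let $A$ be densely defined on $C(M)$ and satisfy the positive maximum principle. If $\lambda-A$ has dense range for some $\lambda>0$, its closure generates a Feller semigroup. If also $A1=0$, its martingale problem is well posed.
\item \emph{Courr\`ege's theorem} \cite{Cou}. A translation invariant operator from $C_c^\infty(\R^m)$ to $C(\R^m)$ with the positive maximum principle has L\'evy--Khintchine form, possibly with killing.
\item \emph{Echeverr\'ia's theorem} \cite[Theorem 4.9.17]{EK}. Let $L$ generate a stochastic equation with Lipschitz coefficients. A probability that annihilates $L\psi$ for all $\psi\in C_c^\infty$ is invariant.
\item \emph{Tightness} \cite[Theorems 3.9.1 and 3.9.4]{EK}. Processes $X_n$ in a compact space are tight in the Skorokhod topology under the following condition. For a dense set of continuous $f$, there are $f_n\to f$ uniformly such that $f_n(X_n)$ is a martingale plus the time integral of a uniformly bounded process.
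\item \emph{Pseudo-paths} \cite{MZ}. For c\`adl\`ag processes in a compact space, convergence of finite-dimensional distributions at positive times implies convergence in law as pseudo-paths. Indeed, the joint moments of the variables $\int_0^\infty\psi(t,X_t)e^{-t}dt$, with $\psi$ bounded and continuous, converge by dominated convergence.
\end{itemize}

\end{document}
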